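\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\red}[1]{\leq_{\rm T}^{\rm #1}}
\newcommand{\nred}[1]{\not\leq_{\rm T}^{\rm #1}}
\newcommand{\npco}{{\rm NP}\cap{\rm coNP}}
\newcommand{\code}{{\rm code}}
\newcommand{\trail}{{\rm trail}}
\newcommand{\ptr}{{\rm ptr}}
\newcommand{\tup}[1]{\langle #1\rangle}

\title{Strong Separations among Robust Reductions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cai, Hemaspaandra, and Wechsung showed that each recursive set outside
$\npco$ reduces to some recursive set by a strong nondeterministic
reduction but by no robustly strong one. They conjectured that the
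reduction can be made robustly overproductive. We prove this conjecture
in a stronger form, in which even robustly underproductive reductions
are excluded. Our reduction asks three queries per path, and its
nondeterminism may be barely superlogarithmic. Logarithmic
nondeterminism is impossible, and two queries would imply
${\rm NP}\neq{\rm PSPACE}$.

The five reducibilities of that work leave room for eleven separations
of this kind, of which two had been established. We prove seven
unconditionally. Each of the other four implies ${\rm P}\neq{\rm NP}$,
and we derive them from circuit lower bound hypotheses. We also show
that one nonrecursive oracle separates overproductive from
underproductive reductions for all sets in ${\rm EXP}-(\npco)$ at once.
\end{abstract}

\section{Introduction}

A reduction from $A$ to $B$ is a way of extracting $A$ from the
information stored in $B$. To tell two kinds of reduction apart, one
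pair of sets suffices, and usually both sets are built for the purpose.
One learns much more from a separation in which $A$ is handed to us.
Such a result says that the difference between the reductions shows up
for every problem, the natural ones included.

This paper is about separations of the second kind for the strong
nondeterministic reductions of Selman~\cite{Sel78} and
Long~\cite{Lon82} and their robust variants. In a strong reduction,
$\red{SN}$, each path of a nondeterministic polynomial-time oracle
machine accepts, rejects, or abstains. With the intended oracle, some
path must answer and no path may answer wrongly. One can also constrain
the machine's behavior with other oracles. It is \emph{robustly
overproductive} if, whatever the oracle, some path answers. It is
\emph{robustly underproductive} if, whatever the oracle, no two paths
give opposite answers. These constraints define the reducibilities
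$\red{O}$ and $\red{U}$ of Cai, Hemaspaandra, and
Wechsung~\cite{CHW99}. Imposing both gives the robustly strong
reducibility $\red{RS}$ of Gavald\`a and Balc\'azar~\cite{GB91}.

The main theorem of~\cite{CHW99}, which had been stated with a flawed
proof in~\cite{GB91}, is
\[
(\forall\mbox{ recursive }A\notin\npco)(\exists\mbox{ recursive }B)
[A\red{SN}B\ \wedge\ A\nred{RS}B].
\]
For the two intermediate reducibilities, that paper gives separations
only for specially constructed sets $A$. In particular, building on
Crescenzi and Silvestri's use of Sperner's Lemma~\cite{CS98}, it gives
one pair with $A\red{O}B$ and $A\nred{U}B$. Its authors conjecture
(after their Theorem~4.8) that the displayed statement remains true
with $\red{O}$ in place of $\red{SN}$. To our knowledge, the conjecture
has stayed open and the displayed theorem has not been improved. We
prove the following.
\begin{quote}
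For every set $A\notin\npco$ there is a set $B$, recursive in $A$, such
that $A\red{O}B$ and $A\nred{U}B$.
\end{quote}
Both halves of the earlier theorem are thereby strengthened. The
reduction that exists is more restricted, and the reductions that are
ruled out are more general. The result is also quantitative. For any
easily computed $\ell(n)=\omega(\log n)$, the reduction guesses
$2\ell(n)$ bits and then asks three nonadaptive queries, and $B$ is
decidable relative to $A$ in space $2^{O(\ell(n))}$. No resource bound
for $B$ is given in~\cite{CHW99}.

Section~\ref{s:main} contains the proof, and shows that there is little
room to improve these three parameters. The proof in~\cite{CHW99} runs
a purported reduction on an oracle from which most of the coding has
been erased, and relies on robust overproductivity to obtain an answer.
An underproductive machine may just abstain on such an oracle.
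Moreover, an argument that exploits only overproductivity would also
defeat the reduction that we wish to keep. We instead store each bit of
$A$ as the parity of the length of a trail in a large graph. Every
trail ends somewhere, and this makes the decoder robustly
overproductive. We then cut one random trail at many places and collect
a computation path of the purported reduction for each cut. For a
robustly underproductive machine, these paths together form a
certificate for the answer, and checking the certificate requires
knowing $A$ only on much shorter strings. Recursion puts $A$ into
$\npco$.

Several ingredients have antecedents. From~\cite{CHW99} we take the
plan of coding every bit of $A$ while searching for either an error of
the current machine or a failure of its robustness. We carry out that
search with Ladner's delaying technique~\cite{Lad75}. The conflict
between accepting and rejecting paths of a robust machine was exploited
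in~\cite{BI87,HH90,Tar89}, and related counting appears in the Party
Lemma of~\cite{CGH89}. Random paths are a familiar source of hard
instances for local search~\cite{Ald83}, and the three-variable
principle behind our decoder is that of the pebbling formulas
(see~\cite{BW01}).

Section~\ref{s:others} treats the other pairs of reducibilities. There
we show that every $A\notin\npco$ strongly reduces to a set to which it
cannot be reduced by any finite sequence of O- and U-reductions.
Section~\ref{s:hard} determines which recursive sets can be made
available to O-reductions without giving U-reductions access to any new
recursive set.

\section{Reducibilities, Chains, and Codes}\label{s:defs}

Let $\Sigma=\{0,1\}$. We identify sets with their characteristic
functions. Tuples are encoded so that they can be formed and parsed in
polynomial time and are at least as long as their components. Space
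bounds for oracle machines include the query tape.

An \emph{NPTM} is a nondeterministic oracle machine with binary
branching and a polynomial clock that does not depend on the oracle.
Each path has outcome $1$ (accept), $0$ (reject), or~{\bf ?}. A path
with outcome $0$ or $1$ is \emph{decisive}. The computation $N^D(x)$
\emph{has value} $b\in\{0,1\}$ if it has a path with outcome $b$ and
none with outcome $1-b$. We write $L(N^D)$ for the set of inputs on
which some path has outcome~$1$. The machine $N$ is \emph{robustly
overproductive} if, for all $D$ and $x$, $N^D(x)$ has a decisive path.
It is \emph{robustly underproductive} if there are no $D$ and $x$ for
which $N^D(x)$ has both outcomes $0$ and~$1$.

\begin{definition}[\cite{Lon82,GB91,CHW99}]
$A\red{SN}B$ if there is an NPTM $N$ such that $N^B(x)$ has value
$A(x)$ for every $x$. If $N$ can be chosen robustly overproductive,
robustly underproductive, or both, we write $A\red{O}B$, $A\red{U}B$,
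or $A\red{RS}B$, respectively.
\end{definition}

Polynomial-time Turing reducibility $\red{p}$ implies $\red{RS}$. The
latter implies both $\red{O}$ and $\red{U}$, and each of those implies
$\red{SN}$. The sets that reduce to $\emptyset$ form the class P for
$\red{p}$, and the class $\npco$ for the other four. Such sets reduce
to every set, so the following notion asks for a separation at every
recursive set for which one is conceivable.

\begin{definition}
A reducibility $\leq_\alpha$ is \emph{strongly separated from}
$\leq_\beta$ if for every recursive $A\not\leq_\beta\emptyset$ there is
a recursive $B$ with $A\leq_\alpha B$ and $A\not\leq_\beta B$.
\end{definition}

The known results read as follows in this language. Only the third part
is used below.

\begin{theorem}\label{t:known}~
\begin{enumerate}
\item \cite{Lon82} $\red{SN}$ is strongly separated from $\red{p}$.
\item \cite[Theorem~3.4]{CHW99} $\red{SN}$ is strongly separated from
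$\red{RS}$.
\item \cite[Theorem~4.10]{CHW99} If ${\rm P}={\rm NP}$, then
$A\red{U}B$ implies $A\red{p}B$ for all $A$ and $B$.
\end{enumerate}
\end{theorem}

A \emph{transcript} of $N$ on $x$ is a computation path together with
answers to its queries, repeated queries receiving equal answers.
Transcripts can be recognized in polynomial time without an oracle. Two
transcripts are \emph{compatible} if they answer their common queries
alike. In that case one oracle realizes both, which gives the following
standard fact.

\begin{proposition}\label{p:conflict}
If $N$ is robustly underproductive, then compatible decisive
transcripts of $N$ on the same input have the same outcome.
\end{proposition}

We often answer a query by running a nondeterministic computation whose
value is the correct answer. This means that we guess one of its paths,
go on if that path is decisive, and otherwise halt with~{\bf ?}. Doing
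so does not change which decisive outcomes the calling machine has.

To handle all our diagonalizations at once, we allow the adversary to
compose reductions. A \emph{chain} is a list $R=(N_1,\ldots,N_k)$ of
NPTMs, $k\geq1$, with a common clock $p(n)=n^a+a$, $a\geq2$, in which
each machine is tagged O or U. The chain is \emph{truthful} if each
machine has the robustness property named by its tag. For an oracle $D$
let $D^{(0)}=D$ and $D^{(i)}=L(N_i^{D^{(i-1)}})$. For an input $x$ of
length $n$ let
\begin{equation}\label{e:lengths}
n_k=n,\qquad n_{i-1}=p(n_i)\quad(1\leq i\leq k),\qquad r=n_0 .
\end{equation}
We say that $R$ \emph{yields $v$ on $x$ relative to $D$} if
$D^{(k)}(x)=v$ and, for all $1\leq i\leq k$ and all $z$ with
$|z|\leq n_i$, the computation $N_i^{D^{(i-1)}}(z)$ has a value. This
depends only on the strings in $D$ of length at most $r$. The chain
\emph{reduces $A$ to $B$} if it yields $A(x)$ on every $x$ relative
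to~$B$. Any finite sequence of O- and U-reductions leading from $A$ to
$B$ gives a truthful chain that reduces $A$ to $B$. For the main
theorem, only chains with $k=1$ are needed.

A \emph{width} is a nondecreasing function $\ell$ from the natural
numbers to the positive integers such that $1^n\mapsto1^{\ell(n)}$ is
computable in polynomial time and $\ell(n)/\log n\to\infty$. Given a
width and a chain, put
\[
q_R(n)=3(2r^2)^k\,\ell(r),
\]
with $r$ as in~(\ref{e:lengths}). This function is nondecreasing and
polynomially bounded. Hence
\begin{equation}\label{e:large}
q_R(h^2)<2^{\ell(h)}\quad\mbox{for all sufficiently large }h.
\end{equation}

The \emph{block} of a string $y$ is the set of tuples with first
component $y$. Our oracles store the bit $A(y)$ in the block of $y$, in
a manner governed by a key.

\begin{definition}
A \emph{code} of width $\ell$ consists of sets of strings
$K_0\subseteq K_1\subseteq\cdots$, whose members are called
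\emph{keys}, a \emph{default key} in $K_0$, and a subset $\code(y,s,b)$
of the block of $y$ for each $y$, each $s\in K_{|y|}$, and each bit
$b$. We require that the keys in $K_m$ have length $2^{O(\ell(m))}$,
that ``$s\in K_m$'' be decidable in time polynomial in $|s|+m$, and
that ``$z\in\code(y,s,b)$'' be decidable in time polynomial in
$|z|+|y|+|s|$.
\end{definition}

A \emph{key sequence} is a sequence $\kappa=(\kappa_m)_{m\geq0}$ with
$\kappa_m\in K_m$. It encodes a set $A$ as
\[
B[A,\kappa]=\bigcup_y\code(y,\kappa_{|y|},A(y)).
\]
Given also a \emph{threshold} $h$ and a key $s\in K_h$, let
\begin{equation}\label{e:test}
I=\bigcup_{|y|<h}\code(y,\kappa_{|y|},A(y)),\qquad
D_s=I\cup\bigcup_{|y|\geq h}\code(y,s,A(y)).
\end{equation}
Thus $D_s$ is the encoding of $A$ that switches to the key $s$ at
length $h$. Our notation suppresses the dependence on $A$, $\kappa$,
and $h$. We say that $R$ \emph{settles $x$ at $v$} if $R$ yields $v$ on
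$x$ relative to $D_s$ for every $s\in K_h$. We seek codes for which an
answer that is independent of the key can be found from $I$ alone.

\begin{definition}
A code \emph{resists} a chain $R$ if there are an NPTM $V$ and a number
$h_0$ such that the implication
\begin{equation}\label{e:resist}
R\mbox{ settles $x$ at $v$}\ \longrightarrow\ V^I(x,1^h)\mbox{ has value }v
\end{equation}
holds for all $A,\kappa,h,x,v$ with $h\geq h_0$ and $|x|\leq h^2$. It
\emph{fully resists} $R$ if there is an NPTM $V$ for which
(\ref{e:resist}) holds for all $A,\kappa,h,x,v$ with
$q_R(|x|)<2^{\ell(h)}$.
\end{definition}

By~(\ref{e:large}), a code that fully resists $R$ also resists $R$.

\section{A Strong Separation of $\red{O}$ from $\red{U}$}\label{s:main}

The proof has three steps. We define a code that O-reductions can read,
we show that it resists robustly underproductive machines, and we turn
resistance into a diagonalization.

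Fix a width $\ell$. For a string $y$ write $\lambda=\ell(|y|)$. The
\emph{nodes} of $y$ are the triples $\tup{y,t,w}$ with
$0\leq t<2^\lambda$ and $w\in\Sigma^\lambda$, and $t$ is the
\emph{level} of the node. The \emph{root} is $\tup{y,0,0^\lambda}$. If
$t+1<2^\lambda$, then $\tup{y,t,w_1\cdots w_\lambda}$ has the two
\emph{children} $\tup{y,t+1,w_2\cdots w_\lambda b}$, $b\in\{0,1\}$.
Nodes of the last level have no children. A string $s$ with
$1\leq|s|<2^\lambda$ describes a walk from the root, namely
\[
\trail(y,s)=\{\tup{y,t,w}\mid 1\leq t\leq|s|\mbox{ and $w$ is the
length-$\lambda$ suffix of }0^\lambda s_1\cdots s_t\}.
\]
The node of this set at level $|s|$ is its \emph{tip}.

In the \emph{trail code}, $K_m$ consists of the strings whose length is
odd and less than $2^{\ell(m)}$, and the default key is the string $0$.
We let $\code(y,s,1)$ be $\trail(y,s)$, and we let $\code(y,s,0)$ be
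$\trail(y,s)$ without its tip.

\begin{lemma}\label{l:decode}
For the trail code, $A\red{O}B[A,\kappa]$ for all $A$ and $\kappa$, via
a machine that on inputs of length $n$ guesses $2\ell(n)$ bits and then
asks at most three nonadaptive queries.
\end{lemma}

\begin{proof}
Call a node \emph{marked} if it is a root or belongs to the oracle. On
input $y$, the machine guesses a node $\tup{y,t,w}$ and queries it and
its children. If the node is marked and has no marked child, the
outcome is $t\bmod2$. Otherwise the outcome is~{\bf ?}.

With any oracle, we may start at the root and move to a marked child
for as long as there is one. Levels are bounded, so we reach a node
that gives a decisive path. Thus the machine is robustly
overproductive. With the oracle $B[A,\kappa]$, the marked nodes of $y$
form a single walk from the root. Only its last node gives a decisive
path, and the level of that node is odd exactly when $y\in A$.
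\end{proof}

The next lemma is the heart of the argument.

\begin{lemma}\label{l:trail}
The trail code fully resists every chain $R=(N)$ that consists of one
robustly underproductive machine.
\end{lemma}

\begin{proof}
Suppose that $q_R(|x|)<2^{\ell(h)}$ and that $R$ settles $x$ at $v$.
Here $r=p(|x|)\geq2$. Each transcript of $N$ on $x$ has at most $r$
queries, all of length at most $r$. Put
\[
g=2\ell(r),\qquad e=(r+2)g+1 .
\]
Both $e$ and $r(r+1)$ are at most $q_R(|x|)=6r^2\ell(r)$, so both are
less than $2^{\ell(h)}$. In particular, every string of odd length at
most $e$ is in $K_h$.

Call a node $\tup{y,t,w}$ \emph{high} if $|y|\geq h$. For
$1\leq j\leq r+1$, let \emph{zone $j$} be the set of high nodes whose
level $t$ satisfies $jg<t\leq(j+1)g$. The zones are pairwise disjoint.
For $s\in\Sigma^e$ let
\[
Z_s=I\cup\bigcup_{|y|\geq h}\trail(y,s).
\]
By an \emph{$s$-tip} we mean the tip of $\trail(y,s)$ for some $y$ with
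$|y|\geq h$. The sets $Z_s$ and $D_s$ can differ only on $s$-tips.

A \emph{$b$-certificate} consists of a string $s\in\Sigma^e$ and
transcripts $\rho_1,\ldots,\rho_{r+1}$ of $N$ on $x$, all with outcome
$b$, such that for every $j$:
\begin{enumerate}
\item[(i)] $\rho_j$ queries no $s$-tip, and
\item[(ii)] $\rho_j$ answers each of its queries outside zone $j$
according to $Z_s$.
\end{enumerate}
The machine $V^I(x,1^h)$ guesses a bit $b$ and a candidate
$b$-certificate. Its outcome is $b$ if the candidate is valid, and
is~{\bf ?} otherwise. This takes polynomial time, because membership in
$Z_s$ can be read off from $s$ for a high node and is a query to $I$
for any other string. The lemma follows from two claims.

\medskip\noindent
\emph{Claim 1: If there is a $b$-certificate, then $b=v$.}

Let $s,\rho_1,\ldots,\rho_{r+1}$ be one. Since $s\in K_h$, the
computation $N^{D_s}(x)$ has a path $\pi$ with outcome $v$. There are
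$r+1$ zones, so for some $j$ the path $\pi$ queries nothing in
zone~$j$. Let $z$ be a query common to $\pi$ and $\rho_j$. By~(ii),
$\rho_j$ gives it the answer $Z_s(z)$. By~(i), $z$ is not an $s$-tip,
so the answer $D_s(z)$ given by $\pi$ is also $Z_s(z)$. Hence $\pi$ and
$\rho_j$ are compatible, and $b=v$ by Proposition~\ref{p:conflict}.

\medskip\noindent
\emph{Claim 2: There is a $v$-certificate.}

Choose $s\in\Sigma^e$ uniformly at random. Let $\sigma_j$ be its prefix
of length $jg+1$. This length is odd, so $\sigma_j\in K_h$. Let
$\rho_j$ be the lexicographically first path of $N^{D_{\sigma_j}}(x)$
with outcome $v$. Note that $\rho_j$ depends on $s$ only through
$\sigma_j$.

Call a query of $\rho_j$ \emph{bad} if it is a high node that has level
greater than $(j+1)g$ and belongs to $Z_s$. The sets $D_{\sigma_j}$ and
$Z_s$ agree on all strings other than high nodes, and on all high nodes
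of level at most $jg$. Furthermore, $D_{\sigma_j}$ has no high node of
level greater than $(j+1)g$. So if $\rho_j$ has no bad query, then (ii)
holds. In that case (i) holds too, since $s$-tips belong to $Z_s$ and
have level $e>(j+1)g$.

Now condition on $\sigma_j$, which fixes $\rho_j$. Let $\tup{y,t,w}$ be
a high node queried by $\rho_j$, with $t>(j+1)g$, and let
$\lambda=\ell(|y|)$. From $h\leq|y|\leq r$ we get
$\ell(h)\leq\lambda\leq g$. The node is in $Z_s$ only if $t\leq e$ and
\[
w=s_{t-\lambda+1}\cdots s_t .
\]
As $t-\lambda+1\geq jg+2$, these $\lambda$ bits lie beyond $\sigma_j$
and are still uniformly distributed. So the query is bad with
probability at most $2^{-\ell(h)}$. Summing over the queries and
over~$j$, the probability that some $\rho_j$ has a bad query is at most
$r(r+1)2^{-\ell(h)}<1$. Some $s$ therefore gives a $v$-certificate.
\end{proof}

We state the diagonalization for an arbitrary code, since it will be
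used again in Section~\ref{s:others}.

\begin{lemma}\label{l:diag}
Let $\mathcal F$ be a decidable family of chains, and suppose that a
code of width $\ell$ resists every truthful member of $\mathcal F$.
Then for every $A\notin\npco$ there is a key sequence $\kappa$ such
that $B=B[A,\kappa]$ is in ${\rm DSPACE}^A[2^{O(\ell(n))}]$ and no
truthful member of $\mathcal F$ reduces $A$ to~$B$.
\end{lemma}

\begin{proof}
Let $R_1,R_2,\ldots$ list all chains, with $R_i$ computable in time
polynomial in $i$, and write $q_i$ for $q_{R_i}$. Let $J$ be the set of
$i$ such that $R_i$ is not a truthful member of $\mathcal F$. A wrong
tag is witnessed by an input and a finite oracle, so $J$ is recursively
enumerable. Fix a machine that enumerates it.

The construction maintains an index $i$ and a length $h$. At the start
of a stage, exactly the keys $\kappa_m$ with $m<h$ have been chosen, so
the sets in~(\ref{e:test}) are defined. Initially $i=1$ and $h=0$. Each
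stage carries out the first of the following cases that applies.

\medskip\noindent
\emph{Case 1: The index $i$ is enumerated into $J$ within $h$ steps.}
Let $\kappa_h$ be the default key, and increase both $h$ and $i$ by
one.

\smallskip\noindent
\emph{Case 2: $q_i(h^2)<2^{\ell(h)}$, and there are $x$ with
$|x|\leq h^2$ and $s\in K_h$ such that $R_i$ does not yield $A(x)$ on
$x$ relative to $D_s$.} Take the first such pair. Set $\kappa_m=s$ for
$h\leq m\leq q_i(h^2)$, replace $h$ by $q_i(h^2)+1$, and increase $i$
by one.

\smallskip\noindent
\emph{Case 3: Otherwise.} Let $\kappa_h$ be the default key, and
increase $h$ by one.

\medskip
Every stage increases $h$, so $\kappa$ is completely defined. In
Case~2, the final set $B$ agrees with $D_s$ on all strings of length at
most $q_i(h^2)$. These include all strings relevant to $R_i$ on $x$, so
$R_i$ does not reduce $A$ to $B$. In Case~1, $R_i$ is not a truthful
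member of $\mathcal F$. The diagonalization is thus complete once we
prove the following.

\medskip\noindent
\emph{Claim: The index $i$ tends to infinity.}

Suppose that it is eventually constant. Then Case~3 applies at all
large $h$, and almost all keys $\kappa_m$ are the default key. Since
Case~1 never applies to this $i$, the chain $R_i$ is a truthful member
of $\mathcal F$. Let $V$ witness that the code resists it. By
(\ref{e:large}) and the failure of Case~2, for all large $h$ the chain
$R_i$ settles every $x$ with $|x|\leq h^2$ at $A(x)$.

So for every sufficiently long $x$, with $n=|x|$ and
$h=\lceil\sqrt n\,\rceil$, the computation $V^I(x,1^h)$ has value
$A(x)$. The sequence $\kappa$ has a finite description. Hence a query
to $I$ can be answered in polynomial time from at most one bit $A(y)$,
where $|y|\leq h-1<\sqrt n$. Obtain these bits by running the same
procedure recursively, and use a finite table for short inputs. By
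induction on length, the resulting oracle-free computation has value
$A(x)$ on every $x$. Let $\tau(n)\geq1$ be its maximum running time on
inputs of length at most $n$. For some constant $c$ and all large $n$,
\[
\tau(n)\leq n^c\,\tau(\lfloor\sqrt n\rfloor),
\]
and so $\tau(n)=O(n^{c+c/2+c/4+\cdots})=O(n^{2c})$. Thus $A\in\npco$, a
contradiction. This proves the claim.

\medskip
It remains to bound the space. To decide membership in $B$ for a string
of length $n$, we run the stages with $h\leq n$ and retain only the
keys $\kappa_0,\ldots,\kappa_n$. We always have $i\leq h+1$. When
testing whether $q_i(h^2)<2^{\ell(h)}$, we abandon the calculation as
soon as it is clear that the bound is exceeded. If the test succeeds,
all paths and queries relevant to Case~2 have length less than
$2^{\ell(h)}$. We can then cycle through $x$ and $s$ and evaluate the
chain by a recursion with one level for each of its machines, reusing
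space for the inputs and paths at each level. At the bottom level,
queries to $D_s$ are answered from the keys and the oracle $A$. The
total space is bounded by a polynomial in $n+2^{\ell(n)}$ that does not
depend on $i$, and hence by $2^{O(\ell(n))}$.
\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{t:main}
For every width $\ell$,
\[
(\forall A\notin\npco)\,
(\exists B\in{\rm DSPACE}^A[2^{O(\ell(n))}])\,
[A\red{O}B\ \wedge\ A\nred{U}B].
\]
The O-reduction guesses $2\ell(n)$ bits and then asks at most three
nonadaptive queries.
\end{theorem}

\begin{proof}
Let $\mathcal F$ consist of the chains that have one machine, tagged U.
By Lemma~\ref{l:trail}, we may apply Lemma~\ref{l:diag} to
$\mathcal F$ and the trail code. This gives a set $B$ in the stated
class with $A\nred{U}B$. Lemma~\ref{l:decode} supplies the O-reduction.
\end{proof}

If $A$ is recursive then so is $B$, and every robustly strong reduction
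is a U-reduction. The conjecture of Cai, Hemaspaandra, and Wechsung
follows.

\begin{corollary}\label{c:conj}
$(\forall\mbox{ recursive }A\notin\npco)(\exists\mbox{ recursive }B)
[A\red{O}B\wedge A\nred{RS}B]$.
\end{corollary}

The width may grow as slowly as, say, $\log n\log^*n$. We close this
section by showing that, even for the weaker conclusion of
Corollary~\ref{c:conj}, logarithmic nondeterminism cannot suffice, and
that achieving two queries or polynomial space would prove
${\rm NP}\neq{\rm PSPACE}$.

\begin{theorem}\label{t:limits}~
\begin{enumerate}
\item If $A\red{SN}B$ via a machine that guesses $O(\log n)$ bits, then
$A\red{p}B$.
\item Suppose ${\rm NP}={\rm PSPACE}$. If $A\red{O}B$ via a machine
with at most two queries on each path, then $A\red{RS}B$.
\item Suppose ${\rm NP}={\rm PSPACE}$. There is a recursive
$A\notin\npco$ such that, for every $B\in{\rm PSPACE}^A$, $A\red{SN}B$
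implies $A\red{RS}B$.
\end{enumerate}
\end{theorem}

\begin{proof}
For Part~1, simulate all paths. In Parts~2 and~3 it suffices to show
$A\in{\rm P}^{{\rm QBF}\oplus B}$. Indeed, the hypothesis puts the
PSPACE-complete set QBF into $\npco$, and answering the QBF queries
nondeterministically gives a robustly strong machine.

\emph{Part 2.} Let $N$ be the reduction, $p$ its clock, and $x$ an
input. Regard the oracle bits for strings of length at most $p(|x|)$ as
Boolean variables. For each decisive transcript, form the clause which
says that the oracle does not realize it. These clauses have at most
two literals, and by robust overproductivity their conjunction is
unsatisfiable. A clause falsified by $B$ comes from a decisive path of
$N^B(x)$, so it is enough to find such a clause and a corresponding
transcript.

If the empty clause is present, we are done. Otherwise form the
implication graph, with edges $\bar u\to u'$ and $\bar{u}'\to u$ for
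each clause $u\vee u'$ (possibly $u=u'$). In the implication graph of
an unsatisfiable 2-CNF formula, some variable and its negation are
reachable from each other~\cite{APT79}. Find such a variable and query
it. We now have a literal that is true under $B$, a literal that is
false under $B$, and a path of length at most $2^{p(|x|)+2}$ from the
first to the second. Find a midpoint of such a path, query it, and keep
the half that leads from a true literal to a false one. After at most
$p(|x|)+2$ halvings we have an edge from a true literal to a false one,
and thus a falsified clause. Edges can be recognized in polynomial
space, so by Savitch's method all the searches can be done in
polynomial space without access to $B$.

\emph{Part 3.} We use a super sparse set, as in~\cite{Amb86}. Let
$t_0=2$ and $t_{i+1}=2^{t_i}$. Take a list of deterministic machines in
which each occurs infinitely often. Let $A$ consist of those $0^{t_i}$
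that the $i$th machine does not accept in a simulation limited to space
$2^{t_i}$. Then $A$ is recursive and $A\notin{\rm PSPACE}$, and the
bits $A(0^{t_j})$ with $j<i$ are computable in space $O(t_i)$.

Let $B=L(M^A)$, where $M$ is deterministic and, with every oracle,
halts within polynomial space. Let $N$, with clock $p$, strongly reduce
$A$ to $B$. We need only consider inputs $0^{t_i}$ with $i$ large. On
inputs of length at most $p(t_i)$, the machine $M$ then queries only
strings shorter than $t_{i+1}$. Hence the restriction of $B$ to these
inputs is one of two sets $B_0$ and $B_1$, according as $A(0^{t_i})$ is
$0$ or $1$. Both sets are decidable without an oracle in space
polynomial in $t_i$. Search for a string on which they differ. If there
is one, a single query to $B$ reveals $A(0^{t_i})$. If there is none,
$A(0^{t_i})$ is the value of $N^{B_0}(0^{t_i})$, which is computable in
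polynomial space.
\end{proof}

\section{Strong Separations for the Other Pairs}\label{s:others}

We next compare $\red{SN}$ with the two intermediate reducibilities.
Theorem~4.2 of~\cite{CHW99} separates it from each of them by a
specially constructed pair of sets. The proof of the main theorem of
that paper appears to adapt to a strong separation from $\red{O}$,
although this is not stated there. We defeat $\red{O}$, $\red{U}$, and
all their compositions with a single oracle.

The code is essentially the one used in~\cite{GB91,CHW99}. In the
\emph{point code}, $K_m$ consists of the binary numerals for
$0,\ldots,2^{\ell(m)}-1$, the default key is $0$, and
$\code(y,s,b)=\{\tup{y,s,b}\}$.

\begin{lemma}\label{l:point}
The point code fully resists every truthful chain.
\end{lemma}

\begin{proof}
Let $R=(N_1,\ldots,N_k)$ be truthful. Suppose that
$q_R(|x|)<2^{\ell(h)}$ and that $R$ settles $x$ at $v$. Use the
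notation of~(\ref{e:lengths}), choose $s\in K_h$ uniformly at random,
and put
\[
\varepsilon_i=(2r^2)^i\,2^{-\ell(h)}<1/3\qquad(0\leq i\leq k).
\]
We construct NPTMs $V_0,\ldots,V_k$, depending only on $R$, such that
for every $z$ with $|z|\leq n_i$ the computation $V_i^I(x,z)$ has a
value $Z_i(z)$, and
\begin{equation}\label{e:stable}
\Pr_s[D_s^{(i)}(z)\neq Z_i(z)]\leq\varepsilon_i .
\end{equation}
Since $D_s^{(k)}(x)=v$ for all $s$, it will follow that $V_k^I(x,x)$
has value $v$, as required.

The machine $V_0$ returns $I(z)$. There is at most one key $s$ with
$D_s(z)\neq I(z)$, so (\ref{e:stable}) holds for $i=0$.

Let $i\geq1$ and $|z|\leq n_i$. Each transcript of $N_i$ on $z$ has at
most $r$ queries, all of length at most $n_{i-1}$, so $V_{i-1}$ can
evaluate $Z_{i-1}$ on them. Say that $s$ is \emph{good for} a set $Q$
of such queries if $D_s^{(i-1)}$ and $Z_{i-1}$ agree on $Q$. If $Q$ has
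at most $2r^2$ elements, then $s$ is good for $Q$ with probability at
least $1-\varepsilon_i$. Recall also that $N_i^{D_s^{(i-1)}}(z)$ has a
value for every $s$, and that this value is $D_s^{(i)}(z)$.

It suffices to build $V_i$ so that it has a decisive path, and so that
each decisive outcome $b$ satisfies
$\Pr_s[D_s^{(i)}(z)\neq b]\leq\varepsilon_i$. As $\varepsilon_i<1/2$,
at most one $b$ can then occur.

\medskip\noindent
\emph{Case 1: $N_i$ is tagged O.} Let $V_i$ simulate
$N_i^{Z_{i-1}}(z)$. Robust overproductivity gives a decisive path.
Consider any decisive path, with outcome $b$. Whenever $s$ is good for
its queries, it is also a path of $N_i^{D_s^{(i-1)}}(z)$, and so
$D_s^{(i)}(z)=b$.

\medskip\noindent
\emph{Case 2: $N_i$ is tagged U.} For a transcript $\rho$ of $N_i$ on
$z$, let $\Delta(\rho)$ be the set of queries that $\rho$ answers
differently from $Z_{i-1}$. The machine $V_i$ guesses a bit $b$ and
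$r+1$ transcripts with outcome $b$, not necessarily distinct. Its
outcome is $b$ if their sets $\Delta(\rho)$ are pairwise disjoint, and
is~{\bf ?} otherwise.

Suppose that a guess succeeds. The guessed transcripts have at most
$r(r+1)\leq2r^2$ queries in all. Let $s$ be good for these, and let
$\pi$ be a decisive path of $N_i^{D_s^{(i-1)}}(z)$. For some guessed
$\rho$, the path $\pi$ queries nothing in $\Delta(\rho)$. Both $\pi$
and $\rho$ then answer their common queries according to $Z_{i-1}$. By
Proposition~\ref{p:conflict}, $\pi$ has outcome $b$, and so
$D_s^{(i)}(z)=b$.

To see that some guess succeeds, we select $2r+1$ decisive transcripts
one at a time. At each step, those already selected have at most $2r^2$
queries in all. Take a key $s$ that is good for these queries, and
select a decisive path $\rho$ of $N_i^{D_s^{(i-1)}}(z)$. Then
$\Delta(\rho)$ contains no query of an earlier transcript. So the
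$2r+1$ sets $\Delta(\rho)$ are pairwise disjoint, and some $r+1$ of the
transcripts have the same outcome.

\medskip
Each $V_i$ runs in polynomial time apart from its polynomially many
calls to $V_{i-1}$. Since $k$ is fixed, all these machines are NPTMs.
\end{proof}

\begin{theorem}\label{t:chains}
For every width $\ell$ and every $A\notin\npco$, there is a set
$B\in{\rm DSPACE}^A[2^{O(\ell(n))}]$ such that $A\red{SN}B$, with one
query per path, and yet no finite sequence of O- and U-reductions leads
from $A$ to $B$.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{l:diag} to the point code and the family of all
chains, using Lemma~\ref{l:point}. On input $y$, the strong reduction
guesses $s\in K_{|y|}$ and a bit $b$. Its outcome is $b$ if
$\tup{y,s,b}\in B$, and is~{\bf ?} otherwise.
\end{proof}

There remain the separations in which $\red{U}$ or $\red{RS}$ is to be
the more powerful reducibility. By part~3 of Theorem~\ref{t:known},
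these fail if ${\rm P}={\rm NP}$. We obtain them from hardness
hypotheses about unambiguous computation. Pavan and Selman~\cite{PS02}
used hypotheses of a similar flavor to separate NP-completeness
notions.

\begin{theorem}\label{t:cond}
Let $\delta>0$.
\begin{enumerate}
\item If some set in ${\rm coUP}$ requires nondeterministic circuits of
size at least $2^{n^\delta}$ at all but finitely many lengths $n$, then
$\red{U}$ is strongly separated from $\red{O}$.
\item If some set in ${\rm UP}\cap{\rm coUP}$ requires deterministic
circuits of size at least $2^{n^\delta}$ at all but finitely many
lengths $n$, then $\red{RS}$ is strongly separated from $\red{p}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $H$ be the hard set. There is a polynomial-time relation $W$ in
which each string $z$ has at most one witness $w$, of polynomially
bounded length, with the following property. In Part~1, $H$ is the set
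of strings that have no witness. In Part~2, every $z$ has a witness,
and its first bit is $H(z)$. In either case $W$ is nonempty. Fix
$\tup{z_0,w_0}\in W$ as the default key, and let $\ell(m)=m^c+c$ for an
integer $c\geq\max(|z_0|,2/\delta)$. Define a code by
\begin{align*}
K_m&=\{\tup{z,w}\in W\mid |z|\leq\ell(m)\},\\
\ptr(y,z)&=\{\tup{y,0,j}\mid\mbox{the $j$th bit of the string $z1$ is }1\},\\
\code(y,\tup{z,w},0)&=\ptr(y,z),\\
\code(y,\tup{z,w},1)&=\ptr(y,z)\cup\{\tup{y,1,w}\}.
\end{align*}
On input $y$, the decoder queries $\tup{y,0,j}$ for
$1\leq j\leq\ell(|y|)+1$. It lets $z$ be the string of answers that
precede the last positive one, or the empty string if none is positive.
It then guesses $w$. If $\tup{z,w}\in W$ it returns the answer to the
query $\tup{y,1,w}$, and otherwise it returns~{\bf ?}. Witnesses are
unique, so this machine is robustly underproductive. In Part~2 it is
also robustly overproductive. It reduces $A$ to $B[A,\kappa]$ for all
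$A$ and $\kappa$.

Let $\mathcal F$ consist of the chains that have one machine, tagged O.
In Part~2, require in addition that the machine be deterministic. We
show that the code resists each truthful $(N)\in\mathcal F$.

Suppose that $|x|\leq h^2$ and that $(N)$ settles $x$ at $v$. For
$|z|=\ell(h)$ let
\[
Z_z=I\cup\bigcup_{|y|\geq h}\ptr(y,z).
\]
Call a path of $N^{Z_z}(x)$ \emph{blind} if it has no query
$\tup{y,1,w}$ with $\tup{z,w}\in W$. The machine $V$ guesses a pair
$\tup{z,w}\in W$ with $|z|=\ell(h)$ and a blind decisive path of
$N^{Z_z}(x)$, and returns that path's outcome. Failed guesses end
in~{\bf ?}. A blind path is also a path of $N^{D_{\tup{z,w}}}(x)$, so
$v$ is the only decisive outcome that $V$ can have.

Assume that $V$ has no decisive path. In Part~1, a string $z$ of length
$\ell(h)$ is then in $H$ if and only if $N^{Z_z}(x)$ has a blind
decisive path. The ``if'' direction is our assumption. For the other
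direction, a decisive path exists by robust overproductivity, and all
paths are blind when $z$ has no witness. In Part~2, for every $z$ of
length $\ell(h)$, the only path of $N^{Z_z}(x)$ is decisive and hence
not blind. We can therefore find the witness for $z$, and thus $H(z)$,
among its queries.

The set $I$ meets fewer than $2^h$ blocks, and its part in each block
has total length polynomial in $h$. Hardwiring $x$ and $I$ thus gives a
circuit of size $2^{O(h)}$ for $H$ at length $\ell(h)$. The circuit is
nondeterministic in Part~1 and deterministic in Part~2, and the
constant in the exponent does not depend on $A$, $\kappa$, or $x$.
Since $\ell(h)^\delta\geq h^2$, this is impossible for large $h$. So
the code resists~$(N)$.

Lemma~\ref{l:diag} now gives both parts for all recursive
$A\notin\npco$. In Part~2 we must also treat $A\in(\npco)-{\rm P}$, and
for these $B=\emptyset$ works.
\end{proof}

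Of the twenty ordered pairs of distinct reducibilities, nine are
inclusions that hold by definition. The other eleven are now all
accounted for.

\begin{corollary}\label{c:all}~
\begin{enumerate}
\item $\red{SN}$ is strongly separated from each of $\red{O}$,
$\red{U}$, $\red{RS}$, and $\red{p}$.
\item $\red{O}$ is strongly separated from each of $\red{U}$,
$\red{RS}$, and $\red{p}$.
\item The strong separations of $\red{U}$ from $\red{O}$, from
$\red{RS}$, and from $\red{p}$, and that of $\red{RS}$ from $\red{p}$,
all hold under the two hypotheses of Theorem~\ref{t:cond}. Each of them
implies ${\rm P}\neq{\rm NP}$.
\end{enumerate}
\end{corollary}

\begin{proof}
For $A\notin\npco$, use Theorems~\ref{t:chains}, \ref{t:main},
and~\ref{t:cond} together with the inclusions. For the separations from
$\red{p}$ with $A\in(\npco)-{\rm P}$, take $B=\emptyset$. The last
sentence follows from part~3 of Theorem~\ref{t:known}.
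\end{proof}

\section{Hard Sets That Are Useless to Underproductive Reductions}\label{s:hard}

Theorem~\ref{t:main}, applied to SAT, shows that some recursive set is
$\red{O}$-hard but not $\red{U}$-hard for NP, provided that
${\rm NP}\neq{\rm coNP}$. The proviso is necessary, since otherwise
every set is hard in both senses. One can ask for more: an oracle that
gives O-reductions a prescribed set $E$, and gives U-reductions no
recursive set beyond those they have without an oracle. We determine
exactly when this is possible.

\begin{theorem}\label{t:useless}
For a recursive set $E$, the following are equivalent.
\begin{enumerate}
\item $E\in{\rm NEXP}\cap{\rm coNEXP}$.
\item There is a set $B$ such that $E\red{O}B$ and every recursive
$X\red{U}B$ is in $\npco$.
\item There is a set $B$ such that $E\red{SN}B$ and every recursive
$X\red{p}B$ is in $\npco$.
\end{enumerate}
\end{theorem}

\begin{proof}
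Clearly (2) implies (3). Assume (3), and let $p$ be the clock of the
strong reduction. The recursive set
$X=\{y10^{2^{p(|y|)}}\mid y\in E\}$ satisfies $X\red{p}B$, because the
padding leaves time to try all paths. So $X\in\npco$, and (1) follows.

Assume (1). Choose $\ell(m)=m^c+c$ such that $E$ and its complement are
in ${\rm NTIME}[2^{\ell(m)}]$, and use the trail code of this width. We
build a key sequence $\kappa$ by finite extensions and put
$B=B[E,\kappa]$. Then $E\red{O}B$ by Lemma~\ref{l:decode}.

List, not necessarily effectively, all pairs $(N,X)$ in which $N$ is a
robustly underproductive NPTM and $X$ is recursive. Suppose that
$\kappa_0,\ldots,\kappa_{m-1}$ have been fixed when we reach $(N,X)$,
and let $p$ be the clock of $N$.

\medskip\noindent
\emph{Case 1: There are a key sequence $\kappa'$ extending these keys
and a string $x$ such that $N^{B[E,\kappa']}(x)$ does not have value
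$X(x)$.} Adopt the keys of $\kappa'$ through length $\max(m,p(|x|))$.
Then $N$ does not reduce $X$ to $B$.

\smallskip\noindent
\emph{Case 2: Otherwise.} Let $\kappa_m$ be the default key.

\medskip
Suppose that $X$ is recursive and $X\red{U}B$ via $N$. Then Case~2
applied to $(N,X)$. Let $\kappa^*$ consist of the keys
$\kappa_0,\ldots,\kappa_{m-1}$ fixed before that stage, followed by
default keys. For $h\geq m$, form the sets~(\ref{e:test}) from $E$,
$\kappa^*$, and $h$. Each $D_s$ is one of the oracles $B[E,\kappa']$
considered in Case~1. So the chain $R=(N)$ settles every $x$ at $X(x)$.

On input $x$, take the least $h\geq m$ with $q_R(|x|)<2^{\ell(h)}$. For
the machine $V$ of Lemma~\ref{l:trail}, the computation $V^I(x,1^h)$
has value $X(x)$. Its queries can be answered from bits $E(y)$ with
$|y|<h$. For $|y|<m$ we use a finite table. For $m\leq|y|<h$ we have
$2^{\ell(|y|)}\leq q_R(|x|)$, so $E(y)$ can be guessed and verified in
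time polynomial in $|x|$. Hence $X\in\npco$.
\end{proof}

Taking $E$ to be $\leq_{\rm m}^{\rm p}$-complete for EXP lets us
exchange the quantifiers in the separation of Theorem~\ref{t:main}, for
the sets of that class.

\begin{corollary}\label{c:swap}
$(\exists B)(\forall A\in{\rm EXP}-(\npco))[A\red{O}B\wedge A\nred{U}B]$.
\end{corollary}

Since $B\red{U}B$, the set in part~2 of Theorem~\ref{t:useless} cannot
be recursive unless $E\in\npco$. We do not claim a recursive $B$ in
Corollary~\ref{c:swap} either.

\section{Conclusions and Open Problems}

Every set outside $\npco$ can be stored so that overproductive
reductions recover it and underproductive reductions do not. It can
also be stored so that strong reductions recover it and no composition
of the two robust kinds does.

These results do not depend on the clocking convention discussed in
\cite[Section~6]{CHW99}. Suppose that the machines to be defeated may
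have a different polynomial time bound for each oracle. Given such a
reduction, attach the clock that is valid for its intended oracle. End
each path that runs out of time with~{\bf ?} if the machine is robustly
underproductive, and with $1$ if it is robustly overproductive. The
result is a U-reduction or an O-reduction in our sense. So the negative
conclusions of Theorems~\ref{t:main} and~\ref{t:chains} cover these
more liberal reductions as well.

We leave two questions open. First, can the hypotheses of
Theorem~\ref{t:cond} be replaced by uniform ones? Our proof needs
nonuniform hardness because the short strings of an arbitrary set $A$
act as advice. Second, Theorem~\ref{t:limits} shows that a two-query
version of Theorem~\ref{t:main}, or a version with
$B\in{\rm PSPACE}^A$, would imply ${\rm NP}\neq{\rm PSPACE}$. Does
either version follow from a standard hardness assumption?

\begin{thebibliography}{99}

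\bibitem{Ald83}
D.~Aldous. Minimization algorithms and random walk on the $d$-cube.
\emph{Annals of Probability}, 11:403--413, 1983.

\bibitem{Amb86}
K.~Ambos-Spies. Inhomogeneities in the polynomial-time degrees: The
degrees of super sparse sets. \emph{Information Processing Letters},
22:113--117, 1986.

\bibitem{APT79}
B.~Aspvall, M.~Plass, and R.~Tarjan. A linear-time algorithm for
testing the truth of certain quantified Boolean formulas.
\emph{Information Processing Letters}, 8:121--123, 1979.

\bibitem{BW01}
E.~Ben-Sasson and A.~Wigderson. Short proofs are narrow---resolution
made simple. \emph{Journal of the ACM}, 48:149--169, 2001.

\bibitem{BI87}
M.~Blum and R.~Impagliazzo. Generic oracles and oracle classes. In
\emph{Proceedings of the 28th IEEE Symposium on Foundations of Computer
Science}, pages 118--126, 1987.

\bibitem{CGH89}
J.~Cai, T.~Gundermann, J.~Hartmanis, L.~Hemachandra, V.~Sewelson,
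K.~Wagner, and G.~Wechsung. The Boolean hierarchy II: Applications.
\emph{SIAM Journal on Computing}, 18:95--111, 1989.

\bibitem{CHW99}
J.~Cai, L.~Hemaspaandra, and G.~Wechsung. Robust reductions.
\emph{Theory of Computing Systems}, 32:625--647, 1999. Theorem numbers
refer to arXiv:cs/9906033.

\bibitem{CS98}
P.~Crescenzi and R.~Silvestri. Sperner's lemma and robust machines.
\emph{Computational Complexity}, 7:163--173, 1998.

\bibitem{GB91}
R.~Gavald\`a and J.~Balc\'azar. Strong and robustly strong
polynomial-time reducibilities to sparse sets. \emph{Theoretical
Computer Science}, 88:1--14, 1991.

\bibitem{HH90}
J.~Hartmanis and L.~Hemachandra. Robust machines accept easy sets.
\emph{Theoretical Computer Science}, 74:217--225, 1990.

\bibitem{Lad75}
R.~Ladner. On the structure of polynomial time reducibility.
\emph{Journal of the ACM}, 22:155--171, 1975.

\bibitem{Lon82}
T.~Long. Strong nondeterministic polynomial-time reducibilities.
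\emph{Theoretical Computer Science}, 21:1--25, 1982.

\bibitem{PS02}
A.~Pavan and A.~Selman. Separation of NP-completeness notions.
\emph{SIAM Journal on Computing}, 31:906--918, 2002.

\bibitem{Sel78}
A.~Selman. Polynomial time enumeration reducibility. \emph{SIAM Journal
on Computing}, 7:440--457, 1978.

\bibitem{Tar89}
G.~Tardos. Query complexity, or why is it difficult to separate
${\rm NP}^A\cap{\rm coNP}^A$ from ${\rm P}^A$ by random oracles $A$?
\emph{Combinatorica}, 9:385--392, 1989.

\end{thebibliography}

\end{document}
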